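# Hydration water alone can fold a polymer: a proof of cold and warm unfolding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a flexible self-avoiding chain of aliphatic, aromatic and polar residues in the two-dimensional hydration model of Bruscolini and Casetti, where residues interact only with water. We construct sequences with a true folded phase: in the thermodynamic limit, all but an arbitrarily small fraction of the residues occupy their positions in one prescribed conformation. For suitable water parameters, the fraction of native contacts is close to one at intermediate temperatures and exactly zero at low and high ones. Cold and warm unfolding are therefore phase transitions. The proof uses no approximation in the sum over conformations.

**PACS:** 05.20.-y; 05.50.+q; 87.15.Cc

## 1. Introduction

A globular protein keeps its native structure only within a range of temperatures, and can lose it on cooling as well as on heating. The hydration of its residues is regarded as the main source of this stability [1].

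Bruscolini and Casetti [2, 3] proposed a solvable model of hydration water and coupled it to a non-polar homopolymer. With a Poisson approximation for the number of walks with given contacts, they found a cold and a warm collapse, and suggested that these become phase transitions for infinite chains. They also treated single aromatic and polar solutes, leaving protein-like chains for future work.

Both kinds of denaturation have been seen numerically in finite lattice proteins [4–7]. Numerical studies also indicate that solvent exposure can select a fold [8, 9], and mean-field arguments predict a folding transition for designed sequences [10]. Rigorous results are more limited. Collapse has been proved for partially directed and prudent homopolymers [11–13], which have no native structure. Arbitrarily long HP chains with a unique optimal fold are known [14], but this is a statement about zero temperature. We know of no proof, for a flexible self-avoiding chain with a fixed alphabet, that a native structure survives thermal fluctuations in the thermodynamic limit.

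Here we give such a proof in the model of Ref. [2], with its three classes of residues and no additional interaction. First we design the sequences. Then we show that they fold when the hydration free energies are large and suitably ordered. Finally we show that the water of Ref. [2] drives them out of the folded phase on both cooling and heating.

## 2. Modeling a hydrated heteropolymer

### 2.1. Hydration weights

A conformation $\gamma=(\gamma_1,\dots,\gamma_N)$ is a self-avoiding walk on the square lattice. We count conformations up to translations and rotations, so each is specified by a list of turns (left, right or straight). Residue $i$ has a class $a_i$: aliphatic (H), aromatic (A) or polar (P). We call H and A non-polar.

As in Ref. [2], each residue–water contact involves one independent water cluster. Its partition function is $x_{a_i}(T)$ times that of a bulk cluster. Tracing over water gives $\gamma$ the weight $\prod_i x_{a_i}^{n_i}$, where $n_i$ is the number of empty neighbours of residue $i$.

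From now on a *contact* is a pair of residues that are lattice neighbours but are not bonded. Let $c_i$ be the number of contacts of residue $i$. Since $n_i+c_i$ does not depend on $\gamma$, thermal averages are determined by

$$
Z=\sum_\gamma e^{-E(\gamma)},\qquad E(\gamma)=\sum_i c_i\ln x_{a_i}. \tag{1}
$$

We write

$$
x_H=e^{-h},\quad x_A=e^{\mu},\quad x_P=e^{p},\qquad
\kappa=\min\{\mu,\ h-\mu,\ p-h-16\mu\}. \tag{2}
$$

When $\kappa>0$, hydration is unfavourable for H and favourable for A and P. These are the signs found in Ref. [2].

### 2.2. A designed sequence

Draw the lattice diagonally, as the points $(t,u)\in\mathbb Z^2$ with $t+u$ odd and steps $(\pm1,\pm1)$. Fix a large integer $M$, put $\ell=8M+9$, and let $L$ be odd.

For $j+r$ even, the *brick* $(j,r)$ is the region

$$
j\ell\le t<(j+1)\ell,\qquad 3r-1\le u\le 3r+4 .
$$

The bricks tile the lattice like hexagons: $(j,r)$ has the six neighbours $(j,r\pm2)$ and $(j\pm1,r\pm1)$. Distances and connectedness of bricks refer to this adjacency. Let $\Lambda$ be the set of bricks with $0\le j<L$ and $1\le r<L$. Each receives a *label* $w\in\{2,4,\dots,2M\}$, to be chosen in Sec. 3.5, and we put $w'=4M+2-w$.

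The native conformation $\gamma^*$ has strands $r=1,\dots,L$. Strand $r$ has one residue at each height $t=j\ell+\tau$, with $0\le j<L$ and $0\le\tau<\ell$, placed at

$$
u=\begin{cases}3r,& t+r \text{ odd},\\ 3r+(-1)^\tau,& t+r\text{ even}.\end{cases} \tag{3}
$$

There is one exception in each brick $(j,r)\in\Lambda$: the residue of strand $r$ with $\tau=2w+2$ is moved from $3r+1$ to $3r-1$.

Strands $r$ and $r+1$ are joined through the following extra residues:

- for odd $r$, at $(\ell L,3r+1)$, $(\ell L+1,3r+2)$, $(\ell L,3r+3)$;
- for even $r$, at $(-1,3r)$, $(-2,3r+1)$, $(-3,3r+2)$, $(-2,3r+3)$, $(-1,3r+4)$.

This gives one self-avoiding chain of length $N=\ell L^2+4(L-1)$. **A residue is assigned the class H, A or P according to whether it has two, one or no contacts in $\gamma^*$.** A residue always *belongs* to the brick containing its native position.

Native contacts occur only between the columns $u=3r+1$ and $u=3r+2$, inside a brick $(j,r)\in\Lambda$. The left and right strands of that brick read

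$$
\mathrm{A\,(PH)}^{w}\,\mathrm{PPP\,(HP)}^{w'}\mathrm{A}
\qquad\text{and}\qquad
\mathrm{(PH)}^{w}\,\mathrm{PAPAP\,(HP)}^{w'}. \tag{4}
$$

The table shows a shortened brick, with $w=w'=2$. Subscripts give $u-3r$.

| $\tau$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| left | A₁ | P₀ | H₁ | P₀ | H₁ | P₀ | P₋₁ | P₀ | H₁ | P₀ | H₁ | P₀ | A₁ |
| right | P₃ | H₂ | P₃ | H₂ | P₃ | A₂ | P₃ | A₂ | P₃ | H₂ | P₃ | H₂ | P₃ |

The contacts of a brick form two paths of the form A H ⋯ H A. A *run* is a maximal set of H residues with indices $i,i+2,i+4,\dots$ Each brick of $\Lambda$ has four runs, natively paired: two of length $w$ and two of length $w'$.

Non-polar residues of one strand are an even number of bonds apart, and the linkers and chain ends are polar. Hence:

**(S)** Every non-polar residue is bonded to two polar ones, and no two non-polar residues are three bonds apart.

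### 2.3. Results

Let $Q$ be the fraction of the contacts of $\gamma^*$ present in $\gamma$. Let $\Omega$ be the largest fraction of residues with $\gamma_i=g\gamma_i^*$ for a single lattice isometry $g$. Finally let

$$
G=\frac1N\ln\frac{Z}{\prod_r Z_r},
$$

where $Z_r$ is the sum (1) for strand $r$ alone. Thus $G$ is the free energy gained by assembling the strands, per residue and in units of $k_BT$.

**Theorem 1.** *For every $\epsilon\in(0,1)$ there are $M$, $\kappa_0$, and a choice of labels for each odd $L$, such that the following holds as $L\to\infty$.*

*(a) If $\kappa\ge\kappa_0$, then eventually $\langle Q\rangle\ge1-\epsilon$, $\langle\Omega\rangle\ge1-\epsilon$ and $G\ge1$. The chain has diameter $O(\sqrt N)$ with probability at least $1-e^{-c\sqrt N}$, for some $c>0$.*

*(b) If $x_H,x_A,x_P>1$, then $\langle Q\rangle$ and $|G|$ are $O(N^{-1/4})$.*

In Ref. [2] a cluster has $m$ molecules. Its hydrogen-bond energy is $h_b$ in the bulk and $h_s$ in the shell, and the corresponding numbers of internal bonding positions are $q_b$ and $q_s$. The shell has a ground-state shift $K$, adjustable through the solute–water coupling $J$. Each class has its own $h_s$ and $K$. We set $k_B=h_b=1$.

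**Theorem 2.** *Take $q_b=m/2$, $q_s=0$, and any three positive values of $h_s$, with $h_s\ge1$ for class H. For all sufficiently large even $m$, there are three shifts $K<0$ such that $\kappa>\kappa_0$ near $T_0=1/\ln(8/5)$, while $x_H,x_A,x_P>1$ at all sufficiently low and all sufficiently high temperatures.*

The values $h_s=1.2,\ 0.98,\ 0.4$ used in Ref. [2] are allowed. Put $Q_\infty(T)=\limsup_L\langle Q\rangle$, and let $T_{\rm cold}$ and $T_{\rm warm}$ be the infimum and supremum of the set where $Q_\infty>0$. The two theorems give

$$
0<T_{\rm cold}<T_0<T_{\rm warm}<\infty . \tag{5}
$$

The order parameter vanishes identically outside $[T_{\rm cold},T_{\rm warm}]$, so it is non-analytic at both ends. For the same reason $\limsup_L G$ has a singularity on each side of $T_0$.

## 3. Hydrophobic folding

We prove Theorem 1(a) by Peierls' contour method [15]. The main difficulty is that the energy of a residue does not depend on which residues cover it. Recognition between partners has to come from the geometry.

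### 3.1. Staircases

Call a contact *regular* if both residues are non-polar and none of their chain neighbours has a contact. Regular contacts form double staircases, a motif which also occurs in the folds of Ref. [14].

**Lemma 1.** *Along a path $v_0,v_1,\dots,v_n$ of regular contacts, $n\ge2$, the steps alternate between two perpendicular unit vectors. The residues $v_{i-1}$ and $v_{i+1}$ are bonded to a common P, at the fourth corner of the square $v_{i-1}v_iv_{i+1}$. Each $v_i$ has a bond pointing directly away from each of its regular contacts.*

*Proof.* Use ordinary lattice axes and consider a horizontal regular contact. If both residues had an upward bond, the two P's above them would be neighbours. Having no contacts, they would be bonded, contrary to (S). The same holds downwards. So each residue has a bond pointing away from the other, and their two remaining bonds point in opposite vertical directions.

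A residue with two regular contacts therefore has them at a right angle. Put it at $(0,0)$, with partners $(1,0)$ and $(0,-1)$. Its bonds point left and up, so both partners are bonded to a P at $(1,-1)$. Since this site is polar, the path cannot turn twice in succession in the same sense. ∎

In particular, regular contacts form no cycles. A path of them, together with its polar chain neighbours, is fixed up to an isometry.

### 3.2. Rigidity

A brick of $\Lambda$ is *sound* in $\gamma$ if each of its residues has exactly its native contacts. A brick is *good* if all 37 bricks within distance 3 of it lie in $\Lambda$ and are sound. All other bricks are *bad*.

**Lemma 2.** *On a good brick and its six neighbours, $\gamma=g\gamma^*$ for one isometry $g$. The image under $g$ of the good brick contains no residue of another brick.*

*Proof.* **One brick.** Suppose a brick and its neighbours are sound. Its contacts are regular, so Lemma 1 applies to its two staircases. In ordinary axes, let the first end with H at $(0,-1)$, H at $(0,0)$ and A at $(1,0)$. The two strands continue with P's at $(0,1)$ and $(2,0)$.

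By Lemma 1, the site $(2,0)$ and the first A and H of the second staircase are consecutive on a line. This H is thus at $(4,0)$ or $(2,\pm2)$. It is three bonds from $(0,1)$, so it is at $(2,2)$. The P preceding it is at $(1,2)$ or $(3,2)$, and only $(1,2)$ is within reach. This fixes the second staircase. The remaining P is at $(0,2)$, since at $(1,1)$ it would have a contact. The brick is therefore an isometric copy of the native one.

**Adjacent bricks.** Along the border between two layers of bricks, let $b_r$ be the brick holding strands $r$ and $r+1$. Strand $r$ passes from $b_{r-1}$ to $b_r$ through three consecutive residues H, P, A. Let $z_r$ and $z_r+e_r$ be the positions of this H and this P. Assume that the previous step applies to all the bricks involved.

In the staircase of $b_{r-1}$ the H is $v_1$. The A must be at $z_r+2e_r$: one of its other two possible sites touches $v_0$, and the other touches the P joining $v_1$ to $v_3$. Lemma 1, applied in $b_r$, now gives

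$$
z_{r+1}=z_r+3e_r,\qquad e_{r+1}\perp e_r .
$$

It also shows that $b_{r-1}$ has a P at $z_r+e_{r-1}$ and an H at $z_r-e_r$.

We claim that $e_{r+2}=e_r$. Otherwise, after shifting indices, $e_2=-e_0$ and $z_3=z_0+3e_1$. Self-avoidance requires $z_4\ne z_0$ and $z_{-1}\ne z_3$, which forces $e_3=e_{-1}=e_1$. Then the P at $z_0+e_1$ is in contact with the H at $z_0+2e_1$, contrary to soundness.

Thus $e_2=e_0$, as in $\gamma^*$, and $b_0$ and $b_1$ are placed by the same isometry. We used only $b_{-2},\dots,b_3$, all within distance 1 of $b_0$ or $b_1$. A good brick and its six neighbours are connected by such pairs, and the first step applies up to distance 2 from it. This proves the first assertion.

Finally, every natively empty site of a brick of $\Lambda$ is adjacent to one of its P's in column $3r$ or $3r+3$. A foreign residue there would violate soundness. ∎

### 3.3. Removal of a contour

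A *contour* $\Gamma$ is a connected component of the bad bricks, and its size is $n=|\Gamma\cap\Lambda|$. The *outer* contour contains all bricks outside $\Lambda$. It also contains the *rim*, the bricks of $\Lambda$ within distance 3 of the outside, whose number is between $L$ and $10L$. The other contours are *inner*. The rim is connected, so $\Gamma\cap\Lambda$ is always connected.

Let $E_\Gamma$ be the sum defining $E$, restricted to the residues belonging to $\Gamma$. Put $\Delta_\Gamma=E_\Gamma(\gamma)-E_\Gamma(\gamma^*)$.

**Lemma 3.** *No contact joins a residue of a contour to a residue not belonging to it. For each $\Gamma$ of size $n$ and each $d$,*

$$
\Pr(\Gamma\text{ is a contour and }\Delta_\Gamma\ge d)\le e^{5\ell n-d}. \tag{6}
$$

*Proof.* Let $U$ be a component of the complement of $\Gamma$. Both $U$ and its complement are connected, and one of them is finite. In a hexagonal tiling their interface is then a single closed curve. The *border* of $U$, consisting of its bricks adjacent to $\Gamma$, is therefore connected. These bricks are good, so Lemma 2 places them all by one isometry $g_U$.

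We claim that a residue lies in the region $g_UU$ exactly when it belongs to $U$. By Lemma 2, the image of the border contains only its own residues, and their chain neighbours are also placed by $g_U$. Hence a bond leaves $g_UU$ in $\gamma$ exactly when it leaves $U$ in $\gamma^*$. Following the chain from a border residue proves the claim.

A contact leaving $U$ would thus involve a border residue. Border bricks are sound, so there is no such contact.

Define $\gamma'$ to be $\gamma^*$ on $\Gamma$ and $g_U^{-1}\gamma$ on each $U$. By the claim, $\gamma'$ is a self-avoiding walk. It has the contacts of $\gamma$ within each $U$, the native contacts within $\Gamma$, and no others. So $E(\gamma)-E(\gamma')=\Delta_\Gamma$.

To recover $\gamma$ from $\gamma'$, it suffices to know the turns at the residues of $\Gamma$ and which $g_U$ reverse orientation. There are at most $4\ell n$ such residues, including those outside $\Lambda$, and at most $6n$ components. Each $\gamma'$ thus has at most $3^{4\ell n}2^{6n}\le e^{5\ell n}$ preimages, which gives Eq. (6). ∎

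### 3.4. Hydration cost of a contour

In this subsection all counts refer to the residues of one contour. Let $n_H$ be the number of H's and $\rho$ the number of runs. Let $n_{HH},n_{HA},n_{AA}$ count contacts by type, and let $\Pi$ count those involving a P. Put

$$
\delta=2n_H-2n_{HH}-n_{HA}\ge0 .
$$

At most $2\Pi$ polar residues have contacts, and they have at most $4\Pi$ non-polar chain neighbours. Polar chain neighbours outside the contour belong to sound bricks and have no contacts. So at most $8\Pi$ contacts between non-polar residues are irregular.

Consider the graph whose vertices are the H's and whose edges are the regular HH contacts. By Lemma 1 its $\sigma$ components are paths, and alternate vertices of a path lie in one run. Each component meets at most two runs, so

$$
X:=2\sigma-\rho\ \ge\sum_{\rm runs}(\text{number of components meeting the run}-1)\ \ge\ 0. \tag{7}
$$

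Two residues of the same run cannot be in contact, by parity. A *false pair* is a component consisting of two whole runs that are not native partners. Let $f$ be the number of false pairs, and set $D=X+\delta+n_{AA}+\Pi$.

**Lemma 4.** *If $\kappa>0$, then $\Delta_\Gamma\ge\kappa D$. At most $126(D+f)$ bricks of $\Gamma\cap\Lambda$ are unsound.*

*Proof.* A contact involving a P costs at least $p-h$. Hence

$$
\begin{aligned}
E_\Gamma(\gamma)&\ge-2h\,n_{HH}-(h-\mu)n_{HA}+2\mu\,n_{AA}+(p-h)\Pi\\
&=-2h\,n_H+2\mu(n_H-n_{HH})+(h-\mu)\delta+2\mu\,n_{AA}+(p-h)\Pi .
\end{aligned}
$$

Our graph has $n_H-\sigma$ edges, so $2(n_H-n_{HH})\ge\rho+X-16\Pi$. Each brick of $\Lambda$ has four runs and four A's, so $E_\Gamma(\gamma^*)=-2h\,n_H+\mu\rho$. Therefore

$$
\Delta_\Gamma\ge\mu X+(h-\mu)\delta+2\mu\,n_{AA}+(p-h-16\mu)\Pi\ge\kappa D .
$$

For the second assertion, mark a brick of $\Gamma\cap\Lambda$ in any of these cases:

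1. One of its residues takes part in an irregular contact or an AA contact.
2. One of its H's has fewer than two non-polar contacts.
3. One of its runs does not form a component together with its native partner.

By Eq. (7), the runs that are split among several components meet at most $2X$ components. These meet at most $4X$ runs. Every other run forms a component with one other whole run. The number of marked bricks is thus at most

$$
18\Pi+2n_{AA}+\delta+4X+2f\le18(D+f).
$$

Take a pair of partner runs in an unmarked brick, forming the path $v_1,\dots,v_{2k}$, where $k=w$ or $w'$. Each end has one more regular contact, necessarily with an A. Call these residues $v_0$ and $v_{2k+1}$. By Lemma 1, $v_0$ is two bonds from $v_2$, and $v_{2k+1}$ is two bonds from $v_{2k-1}$. So one A prolongs each of the two runs.

By Eq. (4), a left run can be prolonged only by the adjacent terminal A of its own word. Call that residue $v_0$. It has no second contact. Indeed, such a contact would be regular and with an H, which by Lemma 1 would be two bonds from $v_1$. That H would be $v_3$, which already has two contacts.

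A right run can be prolonged either by a central A of its own word or by a terminal A of a neighbouring brick. If no neighbour is marked, the latter is impossible, since that A has its only contact within its own brick. The central A has no second contact, by the argument just given. Both paths are then the native ones, and the P's have no contacts.

So every unsound brick is marked or adjacent to a marked brick. This gives the bound $7\cdot18(D+f)$. ∎

### 3.5. Choice of the labels

False pairs may cost no energy, so we choose the labels to make them scarce. We use the Lovász local lemma [16] in the following form. Consider finitely many events $B$, each determined by some of a family of independent variables. Suppose there are numbers $y_B\in(0,1)$ with $\Pr(B)\le y_B\prod(1-y_{B'})$, the product being over the other events sharing a variable with $B$. Then with positive probability none of the events occurs.

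We also use the standard bound $(6e)^n\le e^{3n}$ on the number of connected sets of $n$ bricks containing a given brick.

**Lemma 5.** *If $\eta>0$ and $M\ge e^{52/\eta}$, the labels can be chosen so that $f\le\eta n$ for every contour of every conformation.*

*Proof.* Choose the labels independently and uniformly. The two runs of a false pair have even lengths differing by at most one, so their lengths are equal. Since $w\le2M<w'$, they belong to different bricks with the same label.

Let $S\subset\Lambda$ be a connected set of $n$ bricks. In any conformation, choose one contact from each false pair in $S$. These contacts are disjoint arcs which do not cross the chain. Thicken the chain to a disc. On the sphere its complement is another disc, so the arcs are determined by a word of opening and closing brackets along the boundary.

Each of the $4n$ runs is unused, or opens or closes an arc on one of its two sides. There are thus at most $5^{4n}\le e^{7n}$ planar pairings. This list does not depend on the labels, because the order of the runs along the chain does not.

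For each $S$, and each planar pairing with more than $\eta n$ pairs, all joining different bricks, let $B$ be the event that paired runs carry equal labels. A brick occurs in at most four pairs. So more than $\eta n/2$ bricks occur, and a spanning forest of the resulting graph on bricks has more than $\eta n/4$ edges. Hence

$$
\Pr(B)\le M^{-\eta n/4}\le e^{-13n}.
$$

Take $y_B=e^{-12n}$. At most $e^{10k}$ events of size $k$ involve a given brick, so

$$
\prod(1-y_{B'})\ge\exp\Big(-2n\sum_{k\ge1}e^{-2k}\Big)\ge e^{-n}.
$$

The local lemma applies, and we take $S=\Gamma\cap\Lambda$. ∎

### 3.6. The folded phase

We can now prove Theorem 1(a). Set

$$
\eta=10^{-7}\epsilon,\qquad \theta=2\cdot10^5\eta,\qquad M=\lceil e^{52/\eta}\rceil,\qquad
\kappa_0=\frac2\eta\,(5\ell+3-\ln\eta).
$$

Let $n'$ be the number of bricks of $\Gamma\cap\Lambda$ outside the rim. Each is within distance 3 of an unsound brick, which lies in the same contour. Lemmas 4 and 5 give

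$$
n'\le37\cdot126\,(D+f)\le5000\,(D+\eta n). \tag{8}
$$

Call a contour *costly* if $D\ge\eta n/2$. An inner contour has $n'=n$, so it is costly by Eq. (8).

For the outer contour $n\le n'+10L$, and Eq. (8) gives $n'\le10^4D+\theta L/2$. If $n'\ge\theta L$, then $D\ge n'/(2\cdot10^4)$ and $n\le11n'/\theta$, so this contour is costly too.

By Eq. (6) and Lemma 4, a given set of size $n$ is a costly contour with probability at most $(\eta e^{-3})^n$. This has two consequences:

- The outer contour has $n'<\theta L$, except with probability at most $\sum_{n\ge L}\eta^n\le2\eta^L$.
- A given brick lies in, or is enclosed by, an inner contour with probability at most $\sum_n n\eta^n\le2\eta$. Indeed, such a contour meets one of the first $n$ bricks of a fixed ray starting at that brick.

Suppose that the outer contour has $n'<\theta L$. For large $L$ it misses the central rectangle $3\theta L\le j,r\le(1-3\theta)L$. This rectangle therefore lies in one component $U$ of its complement.

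Take a central brick that is neither in nor enclosed by an inner contour. It is joined to the border of $U$ by a path of good bricks, since each inner contour can be bypassed along the border of its exterior. By Lemma 2 the brick is placed by $g_U$, and it has all its native contacts. All bricks of $\Lambda$ have the same numbers of residues and of native contacts, and only $O(L)$ residues lie outside $\Lambda$. Thus

$$
\langle Q\rangle,\ \langle\Omega\rangle\ \ge\ 1-12\theta-2\eta-o(1)\ \ge\ 1-\epsilon .
$$

On the same event the outer contour holds $O(L)$ residues. Each component of its complement occupies a region of diameter at most a constant times the size of its border, and these borders have total size $O(L)$. Since the chain is connected, its diameter is $O(L)=O(\sqrt N)$.

Finally, parity forces every contact within a single strand to involve a P. Such a contact has positive cost, so $Z_r\le3^{\ell L}$. For large $L$ the whole chain has $n_H\ge N/3$ and $E(\gamma^*)\le-h\,n_H$. Hence $G\ge h/3-\ln3\ge1$. ∎

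## 4. Cold and warm unfolding

### 4.1. The unfolded phase

Let $x=\min_a x_a>1$, so that every contact carries a factor at most $x^{-2}$. Let $I$ count the contacts that are not internal to a strand. A conformation is determined by its strands and at most seven further turns per linker. Thus

$$
Z\,\langle x^{2I}\rangle\le3^{7L}\prod_r Z_r . \tag{9}
$$

For a lower bound we use the unfolding of Hammersley and Welsh [17]. Take a strand of $b=\ell L$ residues, in ordinary lattice axes. Find its last visit to its rightmost column, and reflect the rest of the strand in that column. Repeat until the last residue is rightmost. Do the same at the other end, until the first residue is leftmost.

At each end the successive gains in width strictly decrease, sum to at most $b$, and allow the reflections to be undone. The number of sets of distinct positive integers with sum at most $b$ is $e^{O(\sqrt b)}$. So the map has multiplicity $e^{O(\sqrt b)}$.

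A reflection creates no contact. A reflected residue can touch an unreflected one only if the latter lies on the mirror, and then they were neighbours before. The weight therefore does not decrease, whatever the sequence.

Join the unfolded strands from left to right by straight linkers. This gives a self-avoiding chain with no further contacts, so

$$
Z\ge e^{-O(L\sqrt b)}\prod_rZ_r=e^{-O(N^{3/4})}\prod_rZ_r . \tag{10}
$$

Equations (9) and (10) give $|G|=O(N^{-1/4})$. By Jensen's inequality they also give $\langle I\rangle=O(N^{3/4})$. All $(\ell-3)L(L-1)/2$ native contacts join different strands, so $\langle Q\rangle=O(N^{-1/4})$. This proves Theorem 1(b). ∎

### 4.2. Temperature dependence of the weights

It remains to prove Theorem 2. The cluster partition functions of Ref. [2] give

$$
x(T)=\frac{W_s(T)}{W_b(T)}\,e^{-Km/T},\qquad W_\bullet=\Pr(\nu_\bullet=\nu'_\bullet), \tag{11}
$$

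where $\bullet=b,s$ and the two independent random variables are as follows.

The law of $\nu_\bullet$ is the geometric factor in the density of states of Ref. [2]. Draw $s$ from $\mathrm{Bin}(m,\frac12)$. Draw hypergeometric variables $k$, $j$, $i$, with conditional means $s(m-s)/m$, $s/2$ and $jq_\bullet/m$. Adding the shell, external and internal bonds gives

$$
\nu_\bullet\sim\mathrm{Bin}(B_\bullet,\tfrac12),\qquad B_\bullet=\tfrac32m-k-j+i .
$$

The variable $\nu'_\bullet$ counts thermally unbroken bonds. The cluster energy $\varepsilon$ is integrated against $\varepsilon^{3m-1}e^{-\varepsilon/T}$, whose normalization cancels in Eq. (11). So $\varepsilon=3mTY$, where $Y$ is the mean of $3m$ independent unit exponentials, and

$$
\nu'_\bullet\sim\mathrm{Bin}\big(\tfrac32m,\ 1-e^{-h_\bullet/(TY)}\big).
$$

**Low temperature.** As $T\to0$, $W_\bullet$ tends to $\Pr(\nu_\bullet=\frac32m)$. This is positive because $s=0$ can occur. Hence $x\to\infty$ whenever $K<0$.

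**High temperature.** As $T\to\infty$, $W_\bullet$ tends to the mean of $2^{-B_\bullet}$. In the shell $i=0$, whereas in the bulk $i>0$ with positive probability. Hence $x$ tends to a limit greater than one for every class.

**Intermediate temperature.** Let $m\to\infty$ at $T=T_0$. Both $k/m$ and $j/m$ tend to $\frac14$, and $i/m$ tends to $\frac18$ in the bulk. Since $e^{-1/T_0}=\frac58$, we obtain

$$
\frac{\nu_b}m\to\frac9{16},\qquad \frac{\nu'_b}m\to\frac9{16},\qquad
\frac{\nu_s}m\to\frac12,\qquad \frac{\nu'_s}m\to\frac32\Big[1-\Big(\frac58\Big)^{h_s}\Big].
$$

Any fixed deviation from these limits has exponentially small probability in $m$. This follows from Hoeffding's bounds for binomial and hypergeometric variables [18] and the Chernoff bound for $Y$.

With probability tending to one, $B_b/m$ and $Y$ are within $o(1)$ of $\frac98$ and $1$. By Stirling's formula, each bulk binomial then equals $\lfloor9m/16\rfloor$ with probability $e^{-o(m)}$. Thus $W_b\ge e^{-o(m)}$.

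For class H the last limit above is at least $\frac9{16}>\frac12$, so $W_s\le e^{-cm}$ for some $c>0$. Taking $K=-1/m$ gives $h\ge cm-o(m)$.

For the other two classes, $W_s\le1$ gives $\ln(W_s/W_b)\le o(m)$. We can therefore choose negative shifts such that $\mu=h/2$ and $p=10h$ at $T_0$. Then $\kappa=h/2$, which exceeds $\kappa_0$ for large $m$. Continuity in $T$ completes the proof. ∎

## 5. Concluding remarks and future developments

We have shown that additive hydration of three kinds of residues, together with self-avoidance, can stabilize one prescribed structure in an infinitely long chain. The structure is lost through true cold and warm transitions. Each class has a definite role: polar residues force contacts into staircases, aliphatic residues pay for their formation, and aromatic residues make them stop at prescribed lengths.

Theorem 2 allows $h_s=h_b$, and all its shifts $K$ favour hydration. In that case the loss of internal bonding positions in the shell is the only source of attraction. Stronger shell bonds are thus not needed for folding.

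The result is an existence theorem. Its bounds on $M$, $\kappa_0$ and $m$ are independent of the chain length but far larger than realistic values, and the design depends on $\epsilon$. It does not cover the parameters $m=4$, $K=0$ plotted in Ref. [2], nor the homopolymer. We have also not determined the order of the transitions or excluded intermediate phases. These questions, together with realistic thresholds and a three-dimensional construction, are natural next steps.
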